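\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{protocol}{Protocol}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\cl}{\operatorname{clean}}

\begin{document}

\title{A log-rank theorem for signed binary factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $(0,1)$-matrix of binary rank $d$ has deterministic communication complexity $O(\log^2 d)$.
The log-rank conjecture is equivalent to the assertion that a polylogarithmic bound survives
when one of the two binary factors is allowed negative entries.
We prove this whenever the cancellations remain bounded on intersections of rows.
Namely, let $M=X\cdot Y$ be a $(0,1)$-matrix, where $X$ is a $(0,1)$-matrix with $d$ columns and $Y$ is real.
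If every coordinatewise AND of rows of $X$ has integer inner products of absolute value at most $h$
with the columns of $Y$, then $M$ has communication complexity $O(h^2\log^8 d)$.

It follows that a polylogarithmic bound holds for every $Y$ as soon as the rows of $X$ are closed under
some Boolean operation that is not affine over $\mathbb F_2$.
It also follows that $(0,1)$-polytopes with such a closure property and polylogarithmically many levels
have extended formulations of quasi-polynomial size.
\end{abstract}

\section{Introduction}

Let $M$ be a $(0,1)$-matrix of size $n\times m$, and consider the factorizations $M=X\cdot Y$
in which $X$ has size $n\times d$ and $Y$ has size $d\times m$.
The least possible $d$ is the real rank of $M$, denoted $\rank(M)$.
Requiring both factors to be $(0,1)$-matrices gives the \emph{binary rank},
and evaluating their product in Boolean arithmetic gives the \emph{Boolean rank}, which is no larger.
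Let $D(M)$ be the deterministic communication complexity of $M$.
The binary rank is at most $2^{D(M)}$, and Yannakakis~\cite{Yan} proved that
binary rank $d\ge 2$ implies $D(M)=O(\log^2 d)$. All logarithms are in base $2$.

Unlike the real rank, the Boolean and binary rank are hard to approximate~\cite{CHHK}.
This led Parnas, Ron and Shraibman~\cite{PRS} to study them in the property testing model,
where both are now known to be testable with polynomially many queries~\cite{PRS,Par,Bsh}.
A more basic question is still open: how much larger than the real rank can they be?

\subsection{The log-rank conjecture and signed factorizations}

The log-rank conjecture of Lov\'asz and Saks~\cite{LS} states that $D(M)\le(\log r)^{O(1)}$, where $r=\rank(M)$.
Equivalently, the binary rank is at most quasi-polynomial in the real rank.
The best published upper bound is $D(M)=O(\sqrt r)$, due to Sudakov and Tomon~\cite{ST}, following Lovett~\cite{Lov}.
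The best lower bound is $\Omega(\log^2 r)$, due to Pabbaraju~\cite{Pab}, following~\cite{GPW}.

\paragraph{Negative entries.}
Hambardzumyan, Lovett and Shirley~\cite{HLS} showed that every $(0,1)$-matrix of rank $r$
has a factorization $X\cdot Y$ with $d=O(r\log r)$, where $X$ is a $(0,1)$-matrix and the entries of $Y$ are in $\{0,1,-1\}$.
Thus, all that separates Yannakakis's theorem from the conjecture is the presence of negative entries in one factor.
Yannakakis's protocol relies on the fact that a single coordinate, common to a row of $X$ and a column of $Y$,
certifies a $1$-entry of $M$. The same is true of its extension to nonnegative factorizations~\cite{LS}.
With negative entries, an entry of $M$ may be a sum of $d$ numbers that almost entirely cancel, and this certificate is lost.

\paragraph{AND-functions and XOR-functions.}
Two special cases have received much attention. In both, all the columns of $M$ are derived from one function $f$ on $\{0,1\}^N$.
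For $M[u,v]=f(u\wedge v)$, the conjecture was proved for monotone $f$ in~\cite{LS} (see also~\cite{BW}),
and Knop, Lovett, McGuire and Yuan~\cite{KLMY} proved that $D(M)=O(\log^5 r\cdot\log N)$ for every $f$.
For $M[u,v]=f(u\oplus v)$ the conjecture is open (see, for example,~\cite{TWXZ,Zha}).
In the natural factorizations of these two matrices, the rows of $X$ are closed under AND and under XOR, respectively.

\paragraph{Extended formulations.}
The \emph{extension complexity} of a polytope is the least number of facets of a polytope that projects onto it.
A polytope is \emph{$q$-level} if every affine function that defines a facet takes at most $q$ values on the vertices.
Yannakakis~\cite{Yan} used his protocol to show that the stable set polytopes of perfect graphs, which are $2$-level,
have quasi-polynomial extension complexity. The log-rank conjecture would give the same for all $2$-level polytopes.
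See~\cite{DR} for subexponential bounds for polytopes with bounded integral slacks.

\subsection{Our results}

We identify each row $x$ of a $(0,1)$-matrix $X$ with a subset of $[d]=\{1,\dots,d\}$.
For a column $y$ of $Y$ and $S\subseteq[d]$, let $y(S)=\sum_{i\in S}y_i$. The entries of $X\cdot Y$ are then the numbers $y(x)$.

\begin{definition}[Signed factorizations and their height]
A {\sf signed factorization} of $M$ of {\sf size} $d$ is a factorization $M=X\cdot Y$,
where $X$ is a $(0,1)$-matrix with $d$ columns and $Y$ is a real matrix.
For an integer $h\ge1$, it has {\sf height} at most $h$ if, for every column $y$ of $Y$ and every nonempty set $Q$ of rows of $X$,
the number $y(\bigcap Q)$ is an integer in $[-h,h]$.
\end{definition}

A binary factorization has height $1$, since $0\le y(\bigcap Q)\le y(x)\le 1$ for every $x\in Q$.
In general, the height restricts only the value of the sum $y(\bigcap Q)$, and not the number of its nonzero summands or their signs.
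Our main result is that this restriction suffices.

\begin{theorem}\label{thm:main}
If a $(0,1)$-matrix $M$ has a signed factorization of size $d\ge2$ and height at most $h$, then $D(M)=O(h^2\log^8 d)$.
In particular, the Boolean and binary rank of $M$ are at most $2^{O(h^2\log^8 d)}$.
\end{theorem}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}.
The closest earlier argument is that of~\cite{KLMY}. From it we take the idea of measuring progress by the number of
surviving monomials, and of forcing progress by means of a random restriction and the sensitivity bound of Nisan and Szegedy~\cite{NS}.
Their protocol, however, simulates a decision tree for a function known to both players, and it pays for naming variables.
In our setting the function is known to the column player alone, and the role of the variables is played by the rows of $X$,
of which there may be $2^d$. We therefore make progress by conditioning a set of rows on a few coordinates,
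and only at the end obtain a protocol, by the method of Nisan and Wigderson~\cite{NW}.

\smallskip
Theorem~\ref{thm:main} yields a condition that involves $X$ alone.
A set of $(0,1)$-vectors is \emph{closed} under $g:\{0,1\}^a\to\{0,1\}$ if applying $g$ coordinatewise to any $a$ of its members gives a member.
We call $g$ \emph{affine} if it is an affine function over $\mathbb F_2$.
For example, the solutions of a Horn formula are closed under AND, and the solutions of a $2$-CNF formula are closed under majority.

\begin{theorem}\label{thm:closed}
Let $X$ be a $(0,1)$-matrix of real rank $r\ge 2$ whose rows are closed under an operation that is not affine.
Then $D(M)=O(\log^8 r)$ for every $(0,1)$-matrix $M$ whose columns lie in the column space of $X$.
In particular, the log-rank conjecture holds for $M$ if the two column spaces are equal.
\end{theorem}

\begin{theorem}\label{thm:polytope}
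Let $V\subseteq\{0,1\}^N$ be closed under an operation that is not affine, and let $N,q\ge2$.
If the convex hull of $V$ is $q$-level, then its extension complexity is at most $2^{O(q^8\log^8 N)}$.
\end{theorem}

Both theorems are proved in Section~\ref{sec:closed}.
We do not prove the log-rank conjecture in general, and our results do not cover XOR-functions.
Section~\ref{sec:general} describes what is missing for general matrices,
and shows that the exponent $8$ in Theorem~\ref{thm:main} cannot be lowered below $2$.

\section{Factorizations of small height}\label{sec:main}

Let $M=X\cdot Y$ be as in Theorem~\ref{thm:main}.
We append to $X$ an all-one column and an all-zero column, and to $Y$ two all-zero rows.
This changes neither $M$ nor the height, and we continue to denote the size by $d$.
Throughout this section,
\[
t=\lceil\log(4d)\rceil,\qquad \theta=\frac{1}{100ht^2},\qquad k=600ht^3,\qquad\mbox{so that}\quad \theta k=6t .
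\]
The players use the following protocol from~\cite{NW}.

\begin{center}
\fbox{\begin{minipage}{5.6in}
\begin{protocol}\label{prot}
{\sf (Compute an entry of $M$)} Start with $W=M$.
\begin{enumerate}
\item While $\rank(W)\ge5$:
\begin{enumerate}
\item Order the rows and columns so that $W=\left(\begin{smallmatrix}R&B_1\\B_2&B_3\end{smallmatrix}\right)$,
where $R$ is a largest monochromatic rectangle of $W$.
\item If $\rank(B_1)\le\rank(B_2)$, the row player says whether her row passes through $R$.
Otherwise, the column player says whether his column does.
\item Delete from $W$ the rows or columns that disagree with the answer.
\end{enumerate}
\item The row player says which of the at most $16$ distinct rows of $W$ she holds, and the column player announces the entry.
\end{enumerate}
\end{protocol}
\end{minipage}}
\end{center}

The protocol has few leaves provided that the rectangles it uses are large. Almost all of the work is in proving that they are.

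\begin{lemma}\label{lem:rectangle}
Every submatrix of $M$ has a monochromatic rectangle that contains at least a $\delta$-fraction of its entries,
where $\delta=2^{-O(h^2\log^7 d)}$.
\end{lemma}

\paragraph{Proof Structure.}
We shrink the set of rows by \emph{steps}. A step prescribes two coordinates, and keeps an $\Omega(1/d^2)$-fraction of the current rows.
We show that every column $y$ can be made constant by $O(h^2\log^6 d)$ steps.
The steps that we choose depend on $y$, but the list of available steps does not.
Hence, many columns end with the same set of rows, and this gives the rectangle.

To measure progress, we expand $y$ over the current rows as a sum of at most $d$ \emph{terms}.
A set of rows is \emph{stable} if no short sequence of steps eliminates a $\theta$-fraction of the terms,
so our goal is to show that there are no stable sets. This has two parts.
First, a stable set contains a \emph{frame}. This is a list of $k$ terms, together with a set of rows that isolates
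each of them from all other terms, although every one of these rows belongs to almost all of the $k$ terms.
Second, intersecting the rows of a frame gives a bounded function of $k$ bits that is sensitive to every bit.
A random restriction makes its degree logarithmic while leaving many of the bits free, which contradicts Markov's inequality for polynomials.
The height is used only in the second part.

\subsection{Central definitions}

Rows of $X$ with different indices are counted as different, even if they are equal as sets.

\begin{definition}[Cells and clean sets]
For $i,j\in[d]$, the {\sf cell} $C(i,j)$ is the set of rows $x$ such that $i\in x$ and $j\notin x$.
A nonempty set of rows $P$ is {\sf clean} if every cell that intersects $P$ contains at least $|P|/(2d^2)$ rows of $P$.
\end{definition}

There are at most $d^2$ cells. Because of the two appended columns, they include the set of all rows and each of the sets $\{x: i\in x\}$.

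\begin{claim}\label{clm:clean}
Every nonempty set of rows $P$ has a clean subset of size at least $|P|/2$.
\end{claim}
\begin{proof}
As long as some cell violates the definition for the current set, delete its rows.
Each deletion removes fewer than $|P|/(2d^2)$ rows, and no cell is used twice.
\end{proof}

For each $P$ we fix one such subset $\cl(P)$, where $\cl(P)=P$ if $P$ is clean.

\begin{definition}[Steps]
If $P$ is clean and $C$ is a cell that intersects $P$, then a {\sf step} along $C$ leads from $P$ to $P[C]=\cl(P\cap C)$.
A set is {\sf $\ell$-reachable} from $P$ if it is obtained from $P$ by at most $\ell$ steps.
\end{definition}

\begin{claim}\label{clm:reach}
At most $d^{2\ell}$ sets are $\ell$-reachable from a clean set $P$, and each has size at least $|P|/(4d^2)^\ell$.
\end{claim}
\begin{proof}
A step along the cell of all rows changes nothing, so it suffices to count sequences of exactly $\ell$ cells.
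The bound on the size holds since $|P[C]|\ge|P\cap C|/2\ge|P|/(4d^2)$.
\end{proof}

None of the above depends on $Y$. From here until Section~\ref{subsec:proof} we fix a column $y$ of $Y$.

\begin{definition}[Terms]
Let $P$ be a nonempty set of rows. For $i\in[d]$ let $P_i=\{x\in P: i\in x\}$, and for $T\subseteq P$ let
\[
w_P(T)=\sum_{i\,:\,P_i=T}y_i .
\]
The set $T$ is a {\sf term} of $P$ if $w_P(T)\ne0$ and $T\notin\{\emptyset,P\}$.
A term is {\sf maximal} if no other term contains it. The number of terms of $P$ is denoted by $s(P)$.
\end{definition}

Every term equals $P_i$ for some $i$, and so do $P$ and $\emptyset$. Hence, $s(P)\le d-2$.
For a nonempty $Q\subseteq P$, we have $i\in\bigcap Q$ exactly when $Q\subseteq P_i$. Therefore,
\begin{equation}\label{eq:expand}
y\Bigl(\bigcap Q\Bigr)=w_P(P)+\sum_{\text{terms }T\supseteq Q}w_P(T).
\end{equation}
In particular, if $s(P)=0$, then $y(x)=w_P(P)$ for every $x\in P$.

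\begin{claim}\label{clm:monotone}
If $\emptyset\ne P'\subseteq P$, then $s(P')$ is at most the number of terms of $P$ that intersect $P'$.
\end{claim}
\begin{proof}
Let $T'$ be a term of $P'$. Since $P'_i=P_i\cap P'$, the number $w_{P'}(T')$ is the sum of $w_P(T)$ over all $T\subseteq P$ with $T\cap P'=T'$.
Thus, $w_P(T)\neq0$ for one such $T$. As $T'\notin\{\emptyset,P'\}$, this $T$ is a term of $P$ that intersects $P'$.
Different terms $T'$ give different terms $T$.
\end{proof}

\begin{definition}[Stable sets]
A clean set $P$ with $s(P)\ge1$ is {\sf stable} if every set that is $(k+1)$-reachable from $P$ is disjoint from fewer than $\theta\cdot s(P)$ terms of $P$.
\end{definition}

\begin{definition}[Frames]\label{def:frame}
A {\sf frame} for $P$ consists of terms $A_1,\dots,A_k$ of $P$, not necessarily distinct, and a nonempty set $Q\subseteq P$, such that:
\begin{enumerate}
\item\label{it:none} No term of $P$ contains $Q$.
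\item\label{it:one} For every $j\in[k]$, the set $Q\cap A_j$ is nonempty, and $A_j$ is the only term of $P$ that contains it.
\item\label{it:few} For every $x\in Q$, the set $K_x=\{j\in[k]: x\notin A_j\}$ has size at most $12t$.
\end{enumerate}
\end{definition}

\subsection{Stable sets have frames}

\begin{lemma}\label{lem:stable}
Every stable set $P$ has a frame.
\end{lemma}
\begin{proof}
For each term of $P$, fix a maximal term that contains it.
Draw terms $T_1,\dots,T_k$ of $P$ uniformly and independently, and let $A_j$ be the maximal term fixed for $T_j$.

Call $(A,T)$ a \emph{task} if $A$ is either a maximal term or $P$, the set $T$ is either a term or $\emptyset$, and $A\neq T$.
There are at most $d^2$ tasks. In every task $A\setminus T$ is nonempty:
this is clear if $A=P$ or $T=\emptyset$, and otherwise it follows from the maximality of $A$.
Moreover, $A=P_i$ and $T=P_{i'}$ for some $i,i'\in[d]$, so that $A\setminus T=P\cap C(i,i')$.

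For each task separately, and with the same $A_1,\dots,A_k$ for all tasks, define clean sets
$P^{(0)}\supseteq P^{(1)}\supseteq\dots\supseteq P^{(k)}$ as follows.
\begin{enumerate}
\item Let $P^{(0)}=P[C(i,i')]$, which is a subset of $A\setminus T$.
\item For $j=1,\dots,k$:
\begin{enumerate}
\item If $A_j$ intersects $P^{(j-1)}$, let $P^{(j)}=P^{(j-1)}[C]$, where $C$ is a fixed cell with $C\cap P=A_j$.
In this case $P^{(j)}\subseteq A_j$.
\item Otherwise, let $P^{(j)}=P^{(j-1)}$, and say that the task \emph{misses} $j$.
\end{enumerate}
\end{enumerate}

The set $P^{(j-1)}$ is determined by $T_1,\dots,T_{j-1}$, and it is $(k+1)$-reachable from $P$.
If the task misses $j$, then $T_j\subseteq A_j$ is disjoint from $P^{(j-1)}$.
As $P$ is stable, this has probability less than $\theta$, conditioned on any values of $T_1,\dots,T_{j-1}$.
The number of misses is thus stochastically dominated by a binomial variable with mean $\theta k=6t$.
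By the Chernoff bound, it exceeds $12t$ with probability at most $e^{-2t}<1/d^2$.
Hence, we can fix $A_1,\dots,A_k$ so that every task has at most $12t$ misses.

For each task $(A,T)$, pick a row $x_{A,T}$ from its final set $P^{(k)}$, and let $Q$ be the set of these rows.
The row $x_{A,T}$ lies in $A\setminus T$, and it lies in $A_j$ whenever the task does not miss $j$.
This gives Item~\ref{it:few} of Definition~\ref{def:frame}.
Item~\ref{it:none} holds since $x_{P,T}\notin T$ for every term $T$.
Finally, $Q\cap A_j$ contains $x_{A_j,\emptyset}$, and for every term $T\ne A_j$ it contains the row $x_{A_j,T}\notin T$.
This gives Item~\ref{it:one}.
\end{proof}

\subsection{A restriction lemma}

We view a function on the subsets of a set $I$ as a function of $|I|$ bits. Its \emph{degree} is that of the real multilinear polynomial representing it.
The next lemma is a simple monotone variant of H{\aa}stad's switching lemma~\cite{Has}.

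\begin{lemma}\label{lem:switch}
Let $\mathcal K$ be a family of subsets of $[k]$, each of size at most $b$, where $b\ge1$.
For $J\subseteq[k]$, let $\varphi(J)=1$ if $J$ intersects every member of $\mathcal K$, and let $\varphi(J)=0$ otherwise.
Let $I$ contain each element of $[k]$ independently with probability $1/(4b)$.
Then, with probability at least $1-2^{-t}$, the restriction of $\varphi$ to the subsets of $I$ has degree less than $t$.
\end{lemma}
\begin{proof}
Order the members of $\mathcal K$. Given $I$, the following decision tree computes $\varphi(J)$ for $J\subseteq I$.
If every member of $\mathcal K$ contains an element already found to be in $J$, output $1$.
Otherwise, let $K$ be the first member that does not.
If all the elements of $K\cap I$ have been queried, output $0$.
If not, query the smallest one that has not been queried, and repeat.

The degree is at most the depth of this tree.
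If the depth is at least $t$, then some sequence of answers $a\in\{0,1\}^{t-1}$ leads to a $t$'th query.
Fix $a$, and reveal $I$ gradually while following these answers:
on arriving at a member $K$, reveal its unrevealed elements in increasing order, and stop at the first one that is in $I$.
Every element revealed earlier is either outside $I$ or has been queried, so this finds the next query of the tree if there is one.
Conditioned on the past, it finds one with probability at most $b/(4b)=1/4$.
Thus, $a$ leads to a $t$'th query with probability at most $4^{-t}$, and a union bound over $a$ completes the proof.
\end{proof}

We also need the argument of Nisan and Szegedy~\cite{NS}, in the following form.

\begin{claim}\label{clm:markov}
Let $G$ be a function of degree at most $t$ on the subsets of $I$, with values in $[-h,h]$.
If $|G(\{j\})-G(\emptyset)|\ge1$ for every $j\in I$, then $|I|\le4ht^2$.
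\end{claim}
\begin{proof}
The differences $G(\{j\})-G(\emptyset)$ have the same sign on some $I'\subseteq I$ with $|I'|\ge|I|/2$.
Let $g(p)$ be the expectation of $G(J)$, where $J\subseteq I'$ contains each element independently with probability $p$.
Then $g$ is a polynomial of degree at most $t$, and $|g|\le h$ on $[0,1]$.
Markov's inequality states that such a polynomial satisfies $|g'|\le2ht^2$ on $[0,1]$.
On the other hand, $|g'(0)|=\bigl|\sum_{j\in I'}(G(\{j\})-G(\emptyset))\bigr|\ge|I|/2$.
\end{proof}

\subsection{Factorizations of height $h$ have no frames}

\begin{lemma}\label{lem:noframe}
No nonempty set of rows $P$ has a frame.
\end{lemma}
\begin{proof}
Suppose that $A_1,\dots,A_k$ and $Q$ form a frame for $P$. For $J\subseteq[k]$, define
\[
Q_J=\{x\in Q: x\in A_j\mbox{ for all }j\in J\},
\qquad
G(J)=\begin{cases}y(\bigcap Q_J)&\mbox{if }Q_J\ne\emptyset,\\ y(\bigcap Q)&\mbox{if }Q_J=\emptyset.\end{cases}
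\]
Since the height is at most $h$, all values of $G$ are integers in $[-h,h]$.
By Equation~\eqref{eq:expand} and Items~\ref{it:none} and~\ref{it:one} of Definition~\ref{def:frame},
\[
G(\emptyset)=y\Bigl(\bigcap Q\Bigr)=w_P(P)\qquad\mbox{and}\qquad G(\{j\})=w_P(P)+w_P(A_j).
\]
These are distinct integers, and so $|G(\{j\})-G(\emptyset)|\ge1$ for every $j\in[k]$.

We next show that $G$ has a restriction of low degree.
If $T$ is a term of $P$ or $T=\emptyset$, let $\varphi_T(J)$ be the indicator of the event $Q_J\subseteq T$. Then
\begin{equation}\label{eq:G}
G=w_P(P)+\sum_{\text{terms }T}w_P(T)\cdot(\varphi_T-\varphi_\emptyset).
\end{equation}
Indeed, when $Q_J\ne\emptyset$ this is Equation~\eqref{eq:expand}, and when $Q_J=\emptyset$ both sides equal $w_P(P)$.

A row $x\in Q$ is outside $Q_J$ exactly when $J$ intersects $K_x$.
Thus, $\varphi_T(J)=1$ if and only if $J$ intersects $K_x$ for every $x\in Q\setminus T$.
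By Item~\ref{it:few}, Lemma~\ref{lem:switch} applies to $\varphi_T$ with $b=12t$.
Let $I$ contain each element of $[k]$ independently with probability $1/(48t)$.
With probability at least $1-d\cdot 2^{-t}\ge3/4$, all the functions $\varphi_T$ have degree less than $t$ on the subsets of $I$,
and then so does $G$, by Equation~\eqref{eq:G}.

The expected size of $I$ is $k/(48t)=12.5ht^2$, and its variance is smaller than that.
By Chebyshev's inequality, $|I|\le6.25ht^2$ with probability at most $4/(12.5ht^2)<1/2$.
Therefore, there is a set $I$ of size greater than $4ht^2$ on whose subsets $G$ has degree less than $t$.
This contradicts Claim~\ref{clm:markov}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof}

\begin{proof}[Proof of Lemma~\ref{lem:rectangle}]
Deleting rows of $X$ or columns of $Y$ does not increase the height, so it suffices to consider $M$ itself.
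Let $P^*$ be a clean set of at least $n/2$ rows, as given by Claim~\ref{clm:clean}.

Consider a column $y$. By Lemmas~\ref{lem:stable} and~\ref{lem:noframe}, no set is stable for $y$.
Thus, for every clean $P$ with $s(P)\ge1$, there is a set $P'$ that is $(k+1)$-reachable from $P$ and is disjoint from at least $\theta\cdot s(P)$ terms of $P$.
By Claim~\ref{clm:monotone}, $s(P')\le(1-\theta)s(P)$.
Starting from $P^*$, we repeat this until no terms remain.
Since $d(1-\theta)^{t/\theta}\le de^{-t}<1$, this takes at most $t/\theta=100ht^3$ rounds.
Hence, $y$ is constant on some set that is $\ell$-reachable from $P^*$, where
\[
\ell=100ht^3(k+1)=O(h^2t^6).
\]

By Claim~\ref{clm:reach}, there are at most $d^{2\ell}$ such sets, and they do not depend on $y$.
So at least $m/(2d^{2\ell})$ columns have the same set and the same constant value, and this set has at least $n/(2(4d^2)^\ell)$ rows.
The lemma follows with $\delta=\frac14(4d^4)^{-\ell}=2^{-O(h^2t^7)}$.
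\end{proof}

It remains to count the leaves of Protocol~\ref{prot}. This is done as in~\cite{NW}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A $(0,1)$-matrix of rank $\rho$ has at most $2^\rho$ distinct rows and at most $2^\rho$ distinct columns.
After deleting repetitions, we may therefore assume that $M$ has at most $4^d$ entries.

Consider an iteration of Protocol~\ref{prot} in which $\rank(W)=\rho\ge 5$.
Replacing $R$ by zeros changes the rank by at most $1$, and the resulting matrix has rank at least $\rank(B_1)+\rank(B_2)$.
Thus, the smaller of these two ranks is at most $(\rho+1)/2$. There are two cases:
\begin{itemize}
\item The answer is positive. Then the new matrix consists of $R$ and the block of smaller rank, so its rank is at most $(\rho+3)/2$.
That is, $\rank(W)-3$ is at least halved. This happens at most $t$ times.
\item The answer is negative. Then $R$ is deleted, and by Lemma~\ref{lem:rectangle} the number of entries is multiplied by at most $1-\delta$.
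This happens at most $u=\lceil2d/\delta\rceil$ times.
\end{itemize}
A sequence of answers is determined by its length and by the positions of its positive answers.
Together with the last step, this gives at most $32(u+t+1)^{t+1}$ leaves.
A protocol with $L$ leaves can be converted into one that communicates $O(\log L)$ bits~\cite[Lemma 2.8]{KN}.
Hence, $D(M)=O(t\log(u+t))=O(h^2t^8)$.
\end{proof}

\section{Rows that are closed under an operation}\label{sec:closed}

We use the following consequence of Post's classification~\cite{Post}: a set of $(0,1)$-vectors that is closed under a non-affine operation
is closed under AND, under OR, or under the majority of three.

\begin{claim}\label{clm:flip}
Let $V$ be a nonempty set of $(0,1)$-vectors that is closed under a non-affine operation.
Then $V$ becomes closed under AND after some of the coordinates are complemented.
\end{claim}
\begin{proof}
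If $V$ is closed under OR, complement all the coordinates.
If $V$ is closed under majority, complement the coordinates in the support of one of its members.
The resulting set is still closed under majority and contains $0$, and the majority of $x$, $x'$ and $0$ is $x\wedge x'$.
\end{proof}

\subsection{A bound in terms of the real rank}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Complement columns of $X$ as in Claim~\ref{clm:flip}, append an all-one column, and delete all-zero and repeated columns.
The rows of the resulting matrix $X'$ are closed under intersection.
Its column space contains that of $X$ and has dimension at most $r+1$. In particular, $M=X'\cdot Y$ for some real $Y$.
Every intersection of rows of $X'$ is itself a row of $X'$, so this factorization has height $1$.

We now show that the columns of $X'$ are linearly independent.
For a column index $i$, let $a_i$ be the intersection of all the rows that contain $i$. This is a row of $X'$,
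and $j\in a_i$ if and only if the support of column $i$ is contained in that of column $j$.
Order the columns, which are distinct, by the sizes of their supports.
Then the rows $a_i$ form a triangular matrix with ones on the diagonal.
Hence, the factorization has size at most $r+1$, and Theorem~\ref{thm:main} applies.
\end{proof}

For example, the cliques of a graph are closed under intersection, and taking the columns of $Y$ to be its independent sets gives the problem studied in~\cite{Yan}.
The matrices $M[u,v]=f(u\wedge v)$ on a finite lattice are another special case, in which all the columns come from a single function.
There, M\"obius inversion gives $f(u)=\sum_{z\le u}c_z$. Let $X$ have a column for each $z$ with $c_z\ne0$, indicating the elements $u\ge z$.
Then $X$ has independent columns, its rows are closed under AND, and $M=X\cdot\operatorname{diag}(c)\cdot X^{T}$ has the same rank as $X$.
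Theorem~\ref{thm:closed} allows the column player to hold any $(0,1)$-valued linear combination of the columns of $X$.

\subsection{Polytopes with few levels}

The \emph{slack matrix} $S$ of a polytope has a row for each vertex $v$ and a column for each facet $F$, and $S[v,F]=\lambda_F(v)$,
where $\lambda_F\ge0$ is an affine inequality that defines $F$.
The extension complexity of a polytope of positive dimension equals the least number of nonnegative rank-one matrices that sum to $S$~\cite{Yan}.

\begin{proof}[Proof of Theorem~\ref{thm:polytope}]
Complementing coordinates is an affine isomorphism, so by Claim~\ref{clm:flip} we may assume that $V$ is closed under AND.
Let $X$ have a row for each $v\in V$, listing the values at $v$ of all multilinear monomials of degree at most $q-1$.
It has at most $(N+1)^{q-1}$ columns, and its rows are closed under intersection.

For a facet $F$, let $\sigma_{F,1},\sigma_{F,2},\dots$ be the distinct positive values of $\lambda_F$ on $V$. There are at most $q-1$ of them.
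For $j\in[q-1]$, let $M_j[v,F]$ be the indicator of $\lambda_F(v)=\sigma_{F,j}$.
If $F$ has fewer than $j$ positive values, we let this column be all-zero and set $\sigma_{F,j}=0$.
By interpolation, each column of $M_j$ is a polynomial of degree at most $q-1$ in $\lambda_F(v)$, and so it lies in the column space of $X$.
Thus, $M_j$ has a signed factorization of height $1$ with left factor $X$.
By Theorem~\ref{thm:main}, its binary rank is at most $2^{O(q^8\log^8N)}$.

Finally, $S[v,F]=\sum_{j}\sigma_{F,j}M_j[v,F]$. Partitioning the $1$-entries of each $M_j$ into rectangles and rescaling the columns
expresses $S$ as a sum of $(q-1)\cdot2^{O(q^8\log^8N)}$ nonnegative rank-one matrices.
\end{proof}

\section{The height of general matrices}\label{sec:general}

Since binary factorizations have height $1$, Theorem~\ref{thm:main} gives a new form of the conjecture.

\begin{corollary}
The log-rank conjecture holds if and only if every $(0,1)$-matrix of rank $r$ has a signed factorization
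of size $2^{(\log r)^{O(1)}}$ and height $(\log r)^{O(1)}$.
\end{corollary}

The height places three requirements on the numbers $y(\bigcap Q)$: integrality, a lower bound and an upper bound.
The first two can always be met.

\begin{claim}\label{clm:general}
Every $(0,1)$-matrix of rank $r\ge2$ has a signed factorization of size $O(r\log r)$
in which every $y(\bigcap Q)$ is an integer between $0$ and $O(r\log r)$.
\end{claim}
\begin{proof}
By~\cite[Theorem 1.2]{HLS}, the matrix is a sum of $d=O(r\log r)$ all-one rectangles with signs $\pm1$.
This is a signed factorization $X\cdot Y$ of size $d$, where the entries of $Y$ are in $\{0,1,-1\}$.
Let $\Delta(Q)$ be the number of coordinates on which the rows of $Q$ do not all agree.
Then $|y(\bigcap Q)-y(x)|\le\Delta(Q)$ for $x\in Q$, and so $0\le y(\bigcap Q)+\Delta(Q)\le2d+1$.

Append to $X$ the complements of its columns and an all-one column. Replace each $y$ by the vector $y'$ that has weight $y_i-1$ on column $i$,
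weight $-1$ on its complement, and weight $d$ on the all-one column.
The value of $y'$ on the intersection of the extended rows of $Q$ is $y(\bigcap Q)+\Delta(Q)$.
As $\Delta$ vanishes on single rows, the product is unchanged.
\end{proof}

On the other hand, even at height $1$ the negative entries cannot be removed at a polynomial cost.

\begin{claim}
For infinitely many $d$, there is a $(0,1)$-matrix $M$ with a signed factorization of size $d+1$ and height $1$,
such that both $M$ and its complement have Boolean rank $2^{\Omega(\log^2d)}$. In particular, $D(M)=\Omega(\log^2d)$.
\end{claim}
\begin{proof}
Pabbaraju~\cite{Pab} constructed matrices $M_0$ of binary rank at most $d$ whose complement $\overline{M_0}$ has Boolean rank $2^{\Omega(\log^2d)}$.
Take a binary factorization of $M_0$, and append an all-one column to its left factor.
The functions $y(\cdot)$ and $1-y(\cdot)$ then give a factorization of height $1$ of $M=(M_0\,|\,\overline{M_0})$.
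Both $M$ and its complement contain $\overline{M_0}$.
\end{proof}

Thus, for $h=1$ the best exponent in Theorem~\ref{thm:main} lies between $2$ and $8$.
What remains of the log-rank conjecture is to reduce the upper bound in Claim~\ref{clm:general}
from $O(r\log r)$ to a power of $\log r$, while letting the size grow quasi-polynomially.

\begin{thebibliography}{99}\small

\bibitem{Bsh} N.~H. Bshouty. Nonadaptive one-sided testing of binary rank. arXiv:2611.14163, 2026.

\bibitem{BW} H.~Buhrman and R.~de Wolf. Communication complexity lower bounds by polynomials. In \emph{Proc. CCC}, 2001.

\bibitem{CHHK} P.~Chalermsook, S.~Heydrich, E.~Holm, and A.~Karrenbauer. Nearly tight approximability results for minimum biclique cover and partition. In \emph{Proc. ESA}, 2014.

\bibitem{DR} S.~Dong and T.~Rothvoss. Polytopes with bounded integral slack matrices have sub-exponential extension complexity. arXiv:2307.16159, 2023.

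\bibitem{GPW} M.~G\"o\"os, T.~Pitassi, and T.~Watson. Deterministic communication vs.\ partition number. \emph{SIAM J. Comput.}, 47, 2018.

\bibitem{HLS} L.~Hambardzumyan, S.~Lovett, and M.~Shirley. The log-rank conjecture: new equivalent formulations. arXiv:2510.02583, 2025.

\bibitem{Has} J.~H{\aa}stad. Almost optimal lower bounds for small depth circuits. In \emph{Proc. STOC}, 1986.

\bibitem{KLMY} A.~Knop, S.~Lovett, S.~McGuire, and W.~Yuan. Log-rank and lifting for AND-functions. In \emph{Proc. STOC}, 2021. arXiv:2010.08994.

\bibitem{KN} E.~Kushilevitz and N.~Nisan. \emph{Communication Complexity}. Cambridge University Press, 1997.

\bibitem{LS} L.~Lov\'asz and M.~Saks. Communication complexity and combinatorial lattice theory. \emph{J. Comput. Syst. Sci.}, 47, 1993.

\bibitem{Lov} S.~Lovett. Communication is bounded by root of rank. \emph{J. ACM}, 63, 2016.

\bibitem{NS} N.~Nisan and M.~Szegedy. On the degree of Boolean functions as real polynomials. \emph{Comput. Complexity}, 4, 1994.

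\bibitem{NW} N.~Nisan and A.~Wigderson. On rank vs.\ communication complexity. \emph{Combinatorica}, 15, 1995.

\bibitem{Pab} C.~Pabbaraju. Optimal unambiguous DNFs and Alon--Saks--Seymour. arXiv:2608.02533, 2026.

\bibitem{Par} M.~Parnas. Testing the binary rank with polynomial query complexity. arXiv:2609.10496, 2026.

\bibitem{PRS} M.~Parnas, D.~Ron, and A.~Shraibman. Property testing of the Boolean and binary rank. arXiv:1908.11632, 2019.

\bibitem{Post} E.~L. Post. \emph{The Two-Valued Iterative Systems of Mathematical Logic}. Princeton University Press, 1941.

\bibitem{ST} B.~Sudakov and I.~Tomon. Matrix discrepancy and the log-rank conjecture. arXiv:2311.18524, 2023.

\bibitem{TWXZ} H.~Y. Tsang, C.~H. Wong, N.~Xie, and S.~Zhang. Fourier sparsity, spectral norm, and the log-rank conjecture. In \emph{Proc. FOCS}, 2013.

\bibitem{Yan} M.~Yannakakis. Expressing combinatorial optimization problems by linear programs. \emph{J. Comput. Syst. Sci.}, 43, 1991.

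\bibitem{Zha} S.~Zhang. Parity decision trees of depth $O(4^d\log\|\widehat f\|_1)$ for Boolean functions $f$ of $F_2$-degree $d$. arXiv:2611.03452, 2026.

\end{thebibliography}

\end{document}
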